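\documentclass[12pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\map}{\operatorname{map}}

\title[Non-idempotency of composite functors]{A short proof that some composite functors are not idempotent}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of Flores's theorem that the composites of a Postnikov section and a cellularization functor, in either order, need not be idempotent. The example is the classifying space of a wallpaper group.
\end{abstract}

\maketitle

\section{Introduction}

E.~Dror Farjoun asked in \cite[pages 62--63]{Gui08} whether the homotopy idempotency of a localization $L$ and a cellularization $CW$ is inherited by $LCW$ and $CWL$. Flores \cite{Flo12} showed that it is not, by following the classifying space of the Suzuki group $Sz(8)$ through two rounds of the functors. In this note we prove his theorem with $Sz(8)$ replaced by the wallpaper group $p2$,
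$$
G=\langle a,b,c,d\mid a^2,\ b^2,\ c^2,\ d^2,\ abcd\rangle .
$$
Write $M$ for the wedge of the Moore spaces $M(\Z/p,2)=S^2\cup_p e^3$ over all odd primes $p$. Propositions \ref{CWL} and \ref{LCW} together give the following statement.

\begin{theorem}\label{main}
Let $n\geq 2$, and suppose that either
\begin{enumerate}
\item[(a)] $CW$ is cellularization with respect to $B\Z/2\vee M$ and $L$ is the $n$-th Postnikov section, or
\item[(b)] $CW$ is cellularization with respect to $B\Z/2$ and $L$ is nullification with respect to $S^{n+1}\vee M$.
\end{enumerate}
Then neither $CWL$ nor $LCW$ is homotopy idempotent. Indeed,
$$
(CWL)^2BG\not\simeq CWLBG\quad\text{and}\quad (LCW)^2BG\not\simeq LCWBG .
$$
\end{theorem}

The pair (a) is the one in \cite[Theorem 1.1]{Flo12}, while Section 3 of that paper works with the pair (b), so we treat both. Only one value of $n$ is considered there.

The proof rests on two observations. First, $BG$ is a wedge of four copies of $B\Z/2$ with a single $2$-cell attached, so its cellularization can be read off from the theorems of Chach\'olski and Miller. Second, the next cellularization needs no new computation: a pullback square shows that it is the first one times an extra factor. The two theorems just named are also used in \cite{Flo12}. We dispense with the other main ingredients of that proof, namely the structure of $Sz(8)$, the cellularization of $BSz(8)$ found in \cite{FS07}, completions and arithmetic squares, Levi's theorem, the Dwyer--Farjoun theorem on principal fibrations, and the Zabrodsky Lemma.

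From \cite{Flo12} we keep the plan of viewing $LCWBG$ as a principal fibration over $BG$, and of mapping a suspension of $B\Z/2$ to the top Eilenberg--Mac Lane space of its fibre. The $B\Z/p$-nullifications of classifying spaces of wallpaper groups were studied through their orbit spaces in \cite[Section 6]{Flo05}. Flores and Scherer \cite{FS18} later answered Farjoun's question for groups, and thereby again for spaces. Their functors are not those of Theorem \ref{main}, and their argument depends on Ol'shanski\u{\i}'s computation of the Schur multipliers of Burnside groups of large exponent. Their second cellularization also splits as a product \cite[Section 5]{FS18}, and this is the closest precedent we know for Proposition \ref{split}.

Section 2 lists the general results that we quote, and Section 3 is the proof.

\section{Preliminaries}

Spaces and maps are pointed, spaces have the homotopy type of CW-complexes, and fibres and cofibres are homotopy fibres and cofibres. Let $A$ and $W$ be connected spaces. Our reference for the following notions is \cite{Far96}.

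A connected space $Y$ is \emph{$W$-null} if $\map_*(W,Y)$ is weakly contractible. Thus $Y$ is $W$-null if it is the total space of a fibre sequence with $W$-null fibre and base, or if $Y$ is aspherical and $W$ is simply connected. The \emph{nullification} $Y\to\PP_WY$ is the homotopy universal map to a $W$-null space. It is built by repeatedly attaching cones on the spaces $\Sigma^kW$, $k\geq 0$. The $n$-th Postnikov section is $Y[n]=\PP_{S^{n+1}}Y$.

A map is an \emph{$A$-equivalence} if $\map_*(A,-)$ turns it into a weak equivalence. The \emph{cellularization} $CW_AY\to Y$ is an $A$-equivalence whose source is built from $A$ by pointed homotopy colimits, and so is connected. The functor $CW_A$ takes $A$-equivalences to homotopy equivalences.

We use three formal properties of these functors. The last two are needed only for the pair (b).
\begin{enumerate}
\item[(F1)] $\PP_W$ and $CW_A$ preserve finite products up to homotopy \cite[1.A.8, 2.E.10]{Far96}.
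\item[(F2)] The map $\Omega Y\to\Omega\PP_{\Sigma W}Y$ is a $W$-nullification \cite[3.A.1]{Far96}.
\item[(F3)] $\PP_W$ preserves fibre sequences with $W$-null base \cite[3.D.3]{Far96}.
\end{enumerate}
Apart from classical homotopy theory, our only other tools are these two theorems.

\begin{theorem}[Chach\'olski {\cite[20.3, 20.5]{Cha96}}]\label{chacholski}
Let $Y$ be connected, choose one map $A\to Y$ in each pointed homotopy class, and let $C$ be the cofibre of the resulting map $\bigvee A\to Y$. Then $CW_AY\to Y$ is the fibre of the composite $Y\to C\to\PP_{\Sigma A}C$.
\end{theorem}

\begin{theorem}[Miller {\cite[Theorem A]{Mil84}}]\label{miller}
Every connected finite-dimensional CW-complex, in particular $S^2$, is $B\Z/2$-null.
\end{theorem}

Although we will not use this, an example for the pair (a) has to be non-nilpotent. Indeed, by \cite{CFFS15} cellularization preserves nilpotent spaces and nilpotent $n$-Postnikov stages, and the Postnikov sections of a nilpotent $A$-cellular space are $A$-cellular. The group $G$ is not far from this situation, since it contains $\Z^2$ with index two.

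\section{Idempotency and a wallpaper group}

Fix $n\geq 2$ and write $CW=CW_A$ and $L=\PP_W$, where
$$
(A,W)=\begin{cases}
(B\Z/2\vee M,\ S^{n+1}) & \text{in case (a)},\\
(B\Z/2,\ S^{n+1}\vee M) & \text{in case (b)}.
\end{cases}
$$
The only effect of the Moore spaces will be to remove the odd torsion from the homotopy groups of $S^2$, and we deal with this first. By the cofibre sequences $S^3\xrightarrow{p}S^3\to\Sigma M(\Z/p,2)$, a connected space is $\Sigma M$-null if and only if
\begin{equation}\label{criterion}
\text{$\pi_3$ has no odd torsion and $\pi_i$ is a $\Z_{(2)}$-module for all $i\geq 4$.}
\end{equation}

\begin{lemma}\label{sphere}
The space $S=\PP_{\Sigma M}S^2$ is simply connected and $\Sigma B\Z/2$-null. Moreover $\pi_2S\cong\pi_3S\cong\Z$, and $\pi_iS$ is a finite $2$-group for $i\geq 4$.
\end{lemma}

\begin{proof}
Attaching cones on $\Sigma^kM$ for $k\geq 1$ adds cells of dimension at least $4$ and does not change homology with coefficients in $\Z_{(2)}$. So $S$ is simply connected, and $\pi_iS^2\to\pi_iS$ is onto for $i\leq 3$ and is an isomorphism after tensoring with $\Z_{(2)}$ for all $i$. Hence $\pi_2S\cong\pi_3S\cong\Z$. For $i\geq 4$, \eqref{criterion} gives $\pi_iS\cong\pi_iS^2\otimes\Z_{(2)}$, and $\pi_iS^2$ is finite by Serre's theorem.

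It follows that the fibre $\Phi$ of $S^2\to S$ is simply connected, with finite homotopy groups of odd order. By obstruction theory it is $B\Z/2$-null. So is $\Omega S^2$, by Theorem \ref{miller}. The fibre sequence $\Omega S^2\to\Omega S\to\Phi$ now shows that $\Omega S$ is $B\Z/2$-null.
\end{proof}

Next we construct $BG$. Take a wedge $V$ of four copies of $B\Z/2$, with fundamental groups generated by $a,b,c,d$, and attach a $2$-cell along $abcd$. The result has fundamental group $G$, and is homotopy equivalent to the double mapping cylinder of
$$
B\Z/2\vee B\Z/2\xleftarrow{\ ab\ }S^1\xrightarrow{(cd)^{-1}}B\Z/2\vee B\Z/2 .
$$
These three spaces are aspherical and both maps are injective on $\pi_1$, so the double mapping cylinder is aspherical \cite[Theorem 1B.11]{Hat02}. Thus
$$
BG=V\cup e^2\qquad\text{and}\qquad BG/V=S^2 .
$$
Since $W$ is simply connected, $LBG\simeq BG$. Put $F=CWBG$.

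\begin{lemma}\label{first}
The map $F\to BG$ is the fibre of a map $BG\to R$, where $R=S$ in case \emph{(a)} and $R=S^2$ in case \emph{(b)}.
\end{lemma}

\begin{proof}
The cofibre $C$ of Theorem \ref{chacholski} is obtained from $BG$ by attaching cones on copies of $B\Z/2$ and, in case (a), of $M$. The elements $a,b,c,d$ are distinct, even in the abelianization of $G$, so the four inclusions $B\Z/2\to V\subset BG$ occur among the attaching maps. Attaching these four cones first gives $S^2$. All the remaining attaching maps are then null-homotopic: those from $B\Z/2$ by Theorem \ref{miller}, and those from $M$ because they factor through the aspherical space $BG$.

Hence $C$ is a wedge of $S^2$ and retracts of $\Sigma A$, and $\PP_{\Sigma A}C\simeq\PP_{\Sigma A}S^2$. In case (a) this is $S$, because $S=\PP_{\Sigma M}S^2$ is already $\Sigma A$-null by Lemma \ref{sphere}. In case (b) it is $S^2$, by Theorem \ref{miller}.
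\end{proof}

Put $Q=S[n+1]$. The natural map $R\to Q$ is the $\Sigma W$-nullification of $R$. In case (a) this is the definition, and in case (b) it holds because $Q=\PP_{S^{n+2}}\PP_{\Sigma M}S^2$ is still $\Sigma M$-null, by \eqref{criterion}. In particular $\Omega Q$ is $W$-null. The extra factor announced in the introduction is
$$
T=CW(\Omega Q).
$$

\begin{proposition}\label{split}
The space $LF$ is equivalent to the fibre $X$ of the composite $BG\to R\to Q$, and $CWX\simeq F\times T$.
\end{proposition}

\begin{proof}
The map $R\to Q$ induces a map of fibre sequences
$$
\begin{CD}
\Omega R @>>> F @>>> BG\\
@VVV @VVV @|\\
\Omega Q @>>> X @>>> BG .
\end{CD}
$$
In case (a) the exact homotopy sequences show that $X\simeq F[n]$. In case (b), apply $L$ to the diagram. The lower row is unchanged, as its spaces are $W$-null. The upper row remains a fibre sequence by (F3), and the left vertical map becomes an equivalence by (F2). So $LF\simeq X$ in both cases.

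The homotopy pullback of $F\to BG\leftarrow X$ is the fibre of $F\to BG\to R\to Q$. This composite is null-homotopic by Lemma \ref{first}, so we have a homotopy pullback square
$$
\begin{CD}
F\times\Omega Q @>>> X\\
@VVV @VVV\\
F @>>> BG .
\end{CD}
$$
The lower map is an $A$-equivalence. Since $\map_*(A,-)$ preserves homotopy pullbacks, so is the upper map. Now (F1) gives $CWX\simeq CW(F\times\Omega Q)\simeq F\times T$.
\end{proof}

\begin{lemma}\label{nontrivial}
The connected spaces $T$ and $LT$ are not contractible.
\end{lemma}

\begin{proof}
Let $H=\pi_m\Omega Q$ be the last nonzero homotopy group of $\Omega Q$. Since $n\geq 2$, Lemma \ref{sphere} shows that $m\geq 2$ and that $H$ is $\Z$ or a finite $2$-group. Hence
$$
[\Sigma^{m-2}B\Z/2,K(H,m)]_*\cong H^2(B\Z/2;H)\cong H/2H\neq 0 .
$$
A nonzero class remains nonzero in $[\Sigma^{m-2}B\Z/2,\Omega Q]_*$, because $K(H,m)$ is the fibre of $\Omega Q\to(\Omega Q)[m-1]$, and every map from the $(m-1)$-connected space $\Sigma^{m-1}B\Z/2$ to $(\Omega Q)[m-1]$ is null-homotopic.

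Thus $\Omega Q$ is not $A$-null, and the $A$-equivalence $T\to\Omega Q$ cannot be null-homotopic. As $\Omega Q$ is $W$-null, this essential map factors through $LT$.
\end{proof}

It remains to see that $F$ and $X$ cannot absorb an extra factor. The group $G$ is polycyclic: each of its four generators conjugates $ab=(cd)^{-1}$ to its inverse, and $G/\langle ab\rangle$ is the infinite dihedral group. By the fibre sequences above, $\pi_1F$ and $\pi_1X$ are extensions of $G$ with kernel $\Z$, and for $i\geq 2$ the groups $\pi_iF\cong\pi_{i+1}R$ and $\pi_iX\cong\pi_{i+1}Q$ are finitely generated abelian. So all homotopy groups of $F$ and $X$ are polycyclic. Such a group satisfies the ascending chain condition on subgroups, and hence is not isomorphic to a proper quotient of itself. Consequently, for every connected non-contractible space $Y$,
\begin{equation}\label{cancel}
F\times Y\not\simeq F\qquad\text{and}\qquad X\times Y\not\simeq X .
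\end{equation}

\begin{proposition}\label{CWL}
The spaces $CWLBG$ and $(CWL)^2BG$ are not homotopy equivalent.
\end{proposition}

\begin{proof}
The first is $F$, and the second is $CWX\simeq F\times T$ by Proposition \ref{split}. Apply Lemma \ref{nontrivial} and \eqref{cancel}.
\end{proof}

\begin{proposition}\label{LCW}
The spaces $LCWBG$ and $(LCW)^2BG$ are not homotopy equivalent.
\end{proposition}

\begin{proof}
By Proposition \ref{split} and (F1), the first is $X$ and the second is $L(F\times T)\simeq X\times LT$. Apply Lemma \ref{nontrivial} and \eqref{cancel} again.
\end{proof}

\begin{remark}
For $n=2$ all the iterates can be written down. Here $\Omega Q\simeq S^1\times K(\Z,2)$. The circle is $A$-null and the essential map $B\Z/2\to K(\Z,2)$ is an $A$-equivalence, so $T\simeq B\Z/2$. Both functors fix this space, and induction gives
$$
(CWL)^{k+1}BG\simeq F\times(B\Z/2)^k,\qquad
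(LCW)^{k+1}BG\simeq X\times(B\Z/2)^k
$$
for all $k\geq 0$. In each sequence the fundamental groups are pairwise non-isomorphic, so no positive power of either composite is homotopy idempotent.
\end{remark}

\end{document}
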